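# A short proof of the triple bubble theorem in the hyperbolic plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Z. Wang's theorem that the standard triple bubble is the unique least-perimeter way to enclose and separate three prescribed areas in the hyperbolic plane. The new ingredient is a Gauss–Bonnet bound for the pressure differences in a standard bubble. With it, one relabeling argument shows that every cell of an extremal cluster is connected. The proof uses no other double or triple bubble theorem.

## 1. Introduction

Let $\mathbb H^2$ have curvature $-1$. A *cluster* $\mathcal C$ is a partition of $\mathbb H^2$, up to null sets, into cells $E_0,E_1,E_2,E_3$, where $E_1,E_2,E_3$ have finite area and finite perimeter. Cells may be disconnected or empty. Put
$$v(\mathcal C)=(|E_1|,|E_2|,|E_3|),\qquad P(\mathcal C)=\tfrac12\sum_{i=0}^3\operatorname{Per}(E_i).$$

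Let $n_0=0,n_1,n_2,n_3\in\mathbb R^3$ be the vertices of a regular tetrahedron with unit edges, and let
$$U_i=\{p\in\mathbb S^2:\ n_i\cdot p<n_j\cdot p\ \text{ for all } j\ne i\}.$$
Identify $\mathbb H^2$ conformally with an open hemisphere. A *standard triple bubble* is a cluster $E_i=\Phi(U_i)\cap\mathbb H^2$, where $\Phi$ is a Möbius transformation with $\overline{\Phi(U_i)}\subset\mathbb H^2$ for $i=1,2,3$. We allow $\Phi$ to reverse orientation.

**Theorem.** *For every $v\in(0,\infty)^3$ there is a standard triple bubble with areas $v$, unique up to label-preserving isometry. Let $T(v)$ be its perimeter. Every cluster $\mathcal C$ with areas $v$ satisfies $P(\mathcal C)\ge T(v)$. Equality holds exactly when $\mathcal C$ is this standard triple bubble, up to isometry and null sets.*

### Previous results

The double bubble theorem in $\mathbb R^2$ is due to Foisy, Alfaro, Brock, Hodges and Zimba [5], and in $\mathbb H^2$ to Cotton and Freeman [3]. The triple bubble theorem in $\mathbb R^2$ was proved for connected cells by Cox et al. [4] and in general by Wichiramala [14]. Lawlor [7] gave a second proof and also treated $\mathbb S^2$. Milman and Neeman [9] settled many higher-dimensional cases. The recent preprints [13, 15, 16] treat up to $n+1$ bubbles in $\mathbb R^n$ and $\mathbb S^n$, but not in hyperbolic space.

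The theorem above was listed as open in [8] and was proved by Wang [12]. To my knowledge that is the only existing proof. Adapting Lawlor's method, Wang minimizes a comparison ratio over all areas at once. The Euclidean triple bubble theorem and the hyperbolic double bubble theorem are used to show that the minimum is attained. Relabeling then shows that each component carries more than $9/25$ of the area of its cell, which still allows two components per cell. These configurations are excluded by a combinatorial classification, a case analysis of the "4-daisy", and an inductive deletion of faces followed by a comparison of pressures.

### What is new

The theorem is Wang's, and the contribution here is a simpler proof. We bound the *differences* of the pressures of a standard bubble more sharply than the pressures themselves (Lemma 2). This raises the fraction $9/25$ to $1/2$, so every cell is connected, and the classification, the 4-daisy, the face deletions and the pressure comparison are not needed.

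We also minimize $P-\lambda T$ instead of a ratio, and allow empty cells. This removes the small-area analysis and the dependence on other bubble theorems.

The strategy of varying the areas and relabeling components comes from Lawlor and Wang. Bounding components by means of the isoperimetric profile goes back to Hutchings [6]. Lemma 1 and the ingredients of Section 5 are essentially known, and we include short proofs. No result of [12] is assumed.

## 2. Classical facts

Let $I(v)$ be the infimum of $P$ over clusters with areas $v\in[0,\infty)^3$. A *minimizer* is a cluster with $P(\mathcal C)=I(v(\mathcal C))$. We quote two facts.

**(A) Isoperimetric inequality** [2]. A bounded, piecewise smooth region of area $a>0$ in $\mathbb H^2$ has perimeter at least
$$B(a)=\sqrt{a^2+4\pi a}=a+a\varphi(a),\qquad\text{where}\quad \varphi(a)=\sqrt{1+4\pi/a}-1 .$$
Both $\varphi(a)$ and $\sqrt a\,\varphi(a)=\sqrt{a+4\pi}-\sqrt a$ are positive and decreasing.

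**(B) Existence and regularity** (Almgren [1], Morgan [11]; see [9, §2] for finite-perimeter clusters in Riemannian manifolds). A minimizer exists for every $v\in[0,\infty)^3$. After modification on a null set, the boundary of any minimizer is a compact finite network of constant-curvature edges. Each edge separates two different cells, and the edges meet in threes at $120^\circ$. The curvature of an edge is the difference of two constants attached to the adjacent cells. In particular, the three curvatures at a vertex, taken with cyclically oriented normals, sum to zero.

A *face* is a component of the complement of the network. In the conformal models of $\mathbb H^2$, edges are circular arcs, where lines count as circles.

We sign curvature so that a disc has positive curvature for its outward normal. If a curve has curvature $k$ and unit normal $\nu$ in a metric $g$, then its curvature in the metric $\rho^{-2}g$ is
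$$\rho k-\partial_\nu\rho. \tag{1}$$

## 3. The standard bubbles

We keep the partition $(U_i)$ fixed and vary the metric. Pulled back by $\Phi$, a standard triple bubble is the partition $(U_i)$ seen in the Poincaré metric of a round disc $\Omega\subset\mathbb S^2$. The complement of $\Omega$ is an arbitrary closed cap contained in
$$U_0=\{p:\ n_i\cdot p>0,\ i=1,2,3\}.$$

Such a cap has angular radius $r<\pi/2$. Write it as $\{\xi\cdot p\ge h\}$, where $|\xi|=1/\sin r$ and $h=\sqrt{|\xi|^2-1}$. It lies in $U_0$ exactly when
$$\kappa_i:=n_i\cdot\xi>1\qquad(i=1,2,3).$$
Thus the standard triple bubbles are parametrized by the *pressures* $\kappa\in(1,\infty)^3$. We put $\kappa_0=0$.

Let $g$ be the round metric. The Poincaré metric of $\Omega$ is $\rho^{-2}g$, where $\rho=h-\xi\cdot p$. Indeed, this metric is complete, and its curvature is $\rho^2+\rho\Delta\rho-|\nabla\rho|^2=h^2-|\xi|^2=-1$.

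The edge $\Sigma_{ij}$ between $U_i$ and $U_j$ is a great-circle arc, with unit normal $n_i-n_j$ pointing out of $U_i$. By (1), its hyperbolic curvature is $\kappa_i-\kappa_j$. Likewise, $D_i=\{n_i\cdot p<0\}$ is a hyperbolic disc with boundary curvature $\kappa_i$, so its radius is $\operatorname{arccoth}\kappa_i$. Since $U_i\subset D_i\subset\mathbb S^2\setminus U_0$,
$$v_i\le|D_i|\le v_1+v_2+v_3. \tag{2}$$

**Lemma 1.** *The map $\kappa\mapsto v$ is a diffeomorphism from $(1,\infty)^3$ onto $(0,\infty)^3$. Hence $T$ is well defined and smooth. Moreover, $\partial T/\partial v_i=\kappa_i$.*

*Proof.* As in [12, §3], we show that the map is strictly monotone and proper. The areas and the perimeter are integrals of $\rho^{-2}$ and $\rho^{-1}$ over fixed compact sets, so they are smooth in $\xi$.

Let $\xi$ move with velocity $u\neq0$, so that $\dot\rho=\xi\cdot u/h-u\cdot p$. The vector field $X=((u\cdot p)p-u)/h$ on $\mathbb S^2$ satisfies
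$$\mathcal L_Xg=\frac{2\,u\cdot p}{h}\,g,\qquad X\rho=\dot\rho+\frac{u\cdot p}{h}\,\rho .$$
Therefore $\mathcal L_X(\rho^{-2}g)=-2\dot\rho\rho^{-3}g$, which is the time derivative of the metric. To first order, then, changing the metric has the same effect as moving the partition along $X$.

On $\Sigma_{ij}$ we have $X\cdot(n_i-n_j)=-(\dot\kappa_i-\dot\kappa_j)/h$. Put $w_{ij}=h^{-1}\int_{\Sigma_{ij}}\rho^{-2}\,ds_g>0$. The first variation formulas give
$$\dot v_i=-\sum_{j\ne i}w_{ij}(\dot\kappa_i-\dot\kappa_j),\qquad \dot P=\sum_{i=1}^3\kappa_i\dot v_i ,$$
where the vertex terms cancel because the angles are $120^\circ$. Hence
$$\dot\kappa\cdot\dot v=-\sum_{0\le i<j\le3}w_{ij}(\dot\kappa_i-\dot\kappa_j)^2<0 .$$
So $\kappa\mapsto v$ is a local diffeomorphism, and integrating along segments shows that it is injective. By (2) it is proper. Its image is therefore open and closed in $(0,\infty)^3$, so it is onto. The formula for $\dot P$ gives $\partial T/\partial v_i=\kappa_i$. ∎

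## 4. The key estimate

**Lemma 2.** *In a standard triple bubble, for distinct $i,j\in\{1,2,3\}$,*
$$\kappa_i\le1+\tfrac12\varphi(v_i),\qquad \kappa_i-\kappa_j\le\tfrac13\varphi(v_i).$$

*Proof.* Take $i=1$ and $j=2$. Suppose a region containing $U_1$ has area $a$ and perimeter $L$. By (A),
$$\frac{a+4\pi}{L}\le\frac{a+4\pi}{B(a)}=1+\varphi(a)\le1+\varphi(v_1). \tag{3}$$
We apply this to a disc and then to a lens.

For the disc $D_1$, Gauss–Bonnet gives $\kappa_1L=a+2\pi$. Since $L\ge a$, we get $(2\kappa_1-1)L\le a+4\pi$. Now (3) gives the first inequality.

Next omit the site $n_3$. The remaining sites divide $\mathbb S^2$ into three lunes of angle $120^\circ$ with the same two vertices. Two of them,
$$\Lambda=D_1\cap\{n_1\cdot p<n_2\cdot p\}\supset U_1,\qquad \Lambda'=D_2\cap\{n_2\cdot p<n_1\cdot p\},$$
are bounded in the hyperbolic metric. Let $a$ be the area of $\Lambda$. Let $m$ be the length of the side $\sigma$ that it shares with $\Lambda'$, let $\ell$ be the length of its other side, and put $L=\ell+m$. We claim that
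$$a\le\ell-\tfrac12m. \tag{4}$$

Use the upper half-plane model, with $\infty$ at an end of the perpendicular bisector of the two vertices. The three sides of the lunes are then bounded circular arcs on a common horizontal chord, and $\sigma$ is the middle one. Choose the end so that $\Lambda$ lies below $\sigma$.

If $\sigma$ makes the signed angle $\gamma$ with the chord, the other two arcs make the angles $\gamma\pm120^\circ$. These lie in $(-180^\circ,180^\circ)$, so $|\gamma|<60^\circ$. Thus $\sigma$ is a graph on which $|dx|$ is at least half the Euclidean length element. The hyperbolic area form is $d(dx/y)$, so Stokes' theorem gives
$$a=\int_{\partial\Lambda\setminus\sigma}\frac{dx}{y}-\int_\sigma\frac{|dx|}{y}\le\ell-\tfrac12m .$$
This proves (4).

Put $t=\kappa_1-\kappa_2$. Gauss–Bonnet for $\Lambda$ reads $\kappa_1\ell+tm=a+4\pi/3$. Since $\kappa_1>t+1$, it follows that $tL\le a+4\pi/3-\ell$. By (4),
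$$(1+3t)L\le a+4\pi+(2a-2\ell+m)\le a+4\pi .$$
Now (3) gives $3t\le\varphi(v_1)$. ∎

Lemmas 1 and 2 give
$$0<\partial T/\partial v_i\le1+\sqrt{\pi/v_i}. \tag{5}$$
The right side is integrable at $0$, so $T$ is uniformly continuous on bounded sets. We extend it continuously to $[0,\infty)^3$. The extension is nondecreasing in each variable.

Let $e_1,e_2,e_3$ be the standard basis of $\mathbb R^3$, let $e_0=0$, and write $s_+=\max(s,0)$.

**Corollary 3.** *If $v\in[0,\infty)^3$, $i\in\{1,2,3\}$ and $0<b\le v_i/2$, then*
$$\sum_{j\in\{0,1,2,3\}\setminus\{i\}}\bigl(T(v)-T(v-be_i+be_j)\bigr)_+<B(b).$$

*Proof.* Since $\varphi(s)$ and $\sqrt s\,\varphi(s)$ are decreasing,
$$J:=\int_{v_i-b}^{v_i}\varphi(s)\,ds\le\int_b^{2b}\varphi(b)\sqrt{b/s}\,ds=2(\sqrt2-1)\,b\varphi(b).$$
Integrate the bounds of Lemma 2 along the segment from $v-be_i+be_j$ to $v$. The term $j=0$ is at most $b+J/2$, and each of the other two terms is at most $J/3$. By continuity, these bounds also hold when some coordinates of $v$ vanish. The sum is therefore at most
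$$b+\tfrac76J\le b+\tfrac73(\sqrt2-1)\,b\varphi(b)<b+b\varphi(b)=B(b),$$
because $7\sqrt2<10$. ∎

## 5. Minimizers with at most four faces

The next proposition uses the classical devices of sliding and Möbius normalization; compare [5, 4, 14, 7]. We regard networks as lying on $\mathbb S^2$, adding the complement of $\mathbb H^2$ to the unbounded face.

**Proposition 4.** *If a minimizer $\mathcal C$ has at most four faces, then $P(\mathcal C)=T(v(\mathcal C))$. If in addition its three areas are positive, it is a standard triple bubble.*

*Proof.* **Step 1: sliding.** Suppose $\mathcal C$ is deformed continuously through networks of circular arcs, with constant areas and constant total length. Then two disjoint cycles cannot come into contact.

Indeed, at the first contact the limit cluster has the same areas and no greater perimeter, so it is a minimizer. No two of its arcs overlap along an interval, since its perimeter would then be strictly smaller. Hence all the arcs belong to its boundary. At least four branches leave the point of contact, contrary to (B).

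Every edge of $\mathcal C$ separates two different faces, so it lies on a cycle. If the network were disconnected, we could move one component by a path of isometries until it touched the rest. This preserves length. It also preserves the area of each bounded face, which is the area enclosed by one cycle minus the areas enclosed by some others. So the network is connected. (See [10] for a general result.)

If there are no vertices, the network is empty or a circle. Otherwise Euler's formula shows that a network with $F$ faces has $2(F-2)$ vertices, so there are two or four. There are no loops, because the third edge at the vertex of a loop would lie on no cycle. This leaves three graphs:

- the *theta graph*, in which three edges join two vertices;
- the complete graph $K_4$;
- the *necklace*, in which two edges join two two-sided faces $K,K'$ with disjoint closures.

**Step 2: the necklace does not occur.** Send the vertices of $K$ to $0$ and $\infty$ by a Möbius map. Then $K$ becomes a sector of angle $120^\circ$. Let $\Gamma$ be the line bisecting it.

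The three normals at a vertex sum to zero. By (1), the vanishing of the sum of the curvatures is therefore conformally invariant. So the third edge at $0$ is straight and lies on $\Gamma$. Inverting in the unit circle shows the same for the third edge at $\infty$.

These are also the third edges at the vertices of $K'$, so the same construction for $K'$ gives the same circle $\Gamma$. The network thus consists of $\partial K$, $\partial K'$ and $\Gamma\setminus(K\cup K')$.

One of the two faces, say $K$, is bounded in $\mathbb H^2$. The constant-curvature curve $\Gamma\cap\mathbb H^2$ is an orbit of a one-parameter group of isometries preserving each side of $\Gamma$. Slide $K$ by this group, keeping $\Gamma$ and $K'$ fixed. The moving face covers a constant length of $\Gamma$ and a constant area on each side of it. So the areas and the total length stay constant until $\partial K$ touches $\partial K'$. Contact must occur, because the vertices of $K$ and $K'$ lie on the same orbit. This contradicts Step 1.

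**Step 3: a $K_4$ network is standard.** Let $\omega=e^{2\pi\sqrt{-1}/3}$, and send one vertex to $\infty$. After a rotation, its edges are disjoint rays starting at points $z_k$ with directions $\omega^k$, where $k\in\mathbb Z/3$.

The edge from $z_k$ to $z_{k+1}$ bounds the face between the corresponding rays. By the angle condition, it starts with direction $\omega^{k+1}$ and ends with direction $-\omega^k$. A circular arc makes equal angles with its chord at both ends. Hence $(z_{k+1}-z_k)^2$ is a positive multiple of the product of these directions, which is
$$-\omega^{2k+1}=\tfrac13(\omega^{k+1}-\omega^k)^2 .$$
Thus $z_{k+1}-z_k=r_k(\omega^{k+1}-\omega^k)$ with $r_k$ real. Summing over $k$ shows that the $r_k$ have a common value $r$. After a translation, $z_k=r\omega^k$, and $r>0$ because the rays are disjoint.

A circular arc is determined by its endpoints and initial direction, so the whole network is determined by $r$. Call it $Y_r$, and note that $Y_r=rY_1$.

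The same argument applies to the network of $(U_i)$, so the two networks are Möbius equivalent. The symmetries of $(U_i)$ realize every permutation of the labels. Hence $\mathcal C$ is a standard triple bubble, and $P(\mathcal C)=T(v(\mathcal C))$.

**Step 4: fewer faces.** In the remaining cases some cell is empty, and we obtain $P=T(v)$ from the continuity of $T$.

Consider any bounded theta network of circular arcs meeting at $120^\circ$. Sending its vertices to $0$ and $\infty$ turns it into three rays, which we may take to have directions $\omega^k$. Replace them by $Y_r$ with $r$ small, and give the new triangle the unused label. Back in $\mathbb H^2$, this yields standard triple bubbles whose areas and perimeter converge to those of the theta network as $r\to0$. So $P=T(v)$ for every such network.

A circle is a limit of such theta networks: regard it as a line, and replace a short segment by a symmetric lens with angles $120^\circ$. So $P=T(v)$ for circles. Shrinking a circle gives $T(0)=0$, which is the case of the empty network. ∎

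## 6. Proof of the theorem

For $0<\lambda\le1$, consider
$$\mathcal F_\lambda(\mathcal C)=P(\mathcal C)-\lambda\,T(v(\mathcal C))$$
on the class of all clusters, with no constraint on the areas.

**Lemma 5.** *If $\mathcal C$ minimizes $\mathcal F_\lambda$, where $0<\lambda\le1$, then $\mathcal C$ is a minimizer with at most four faces.*

*Proof.* The cluster minimizes perimeter for its own areas $v$, so (B) applies. If $E_0$ had a bounded face, giving that face to an adjacent cell would decrease $P$ without decreasing $T$. So $E_0$ consists of the unbounded face alone.

Suppose a cell $E_i$ with $i\ge1$ has more than one face. Its smallest face $K$ has area $b\le v_i/2$. For $j\ne i$, let $\ell_j$ be the length of the boundary between $K$ and $E_j$. Giving $K$ to $E_j$ lowers the perimeter by $\ell_j$ and changes the areas to $v-be_i+be_j$. By minimality,
$$\ell_j\le\lambda\bigl(T(v)-T(v-be_i+be_j)\bigr).$$
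Summing over $j$ and applying Corollary 3 gives $\operatorname{Per}(K)<B(b)$, contrary to (A). So each cell has at most one face. ∎

**Lemma 6.** *For $0<\lambda<1$, the functional $\mathcal F_\lambda$ attains its minimum.*

*Proof.* By (B), it suffices to show that $I-\lambda T$ attains its minimum on $[0,\infty)^3$.

Applying (A) to $E_1\cup E_2\cup E_3$ in a minimizer gives $I(v)\ge\sum_i v_i$. From (5) and $T(0)=0$ we get $T(v)\le\sum_i(v_i+2\sqrt{\pi v_i})$. Hence $I-\lambda T\to\infty$ as $|v|\to\infty$.

It remains to check that $I$ is lower semicontinuous. Fix $v$ and $0<\mu<1$, and take a minimizer with areas $w$ close to $v$. Give to the exterior each cell for which $v_i=0$. Then apply the map $(x,y)\mapsto(\mu x,y)$ of the upper half-plane, which multiplies areas by $\mu$ and does not increase lengths. Finally, add distant discs to bring the areas up to $v$. This shows that
$$I(v)\le I(w)+\sum_{i:\,v_i>0}B(v_i-\mu w_i).$$
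Let $w\to v$ and then $\mu\to1$. ∎

*Proof of the theorem.* Lemma 1 gives the existence and uniqueness of the standard triple bubble with prescribed positive areas.

Let $0<\lambda<1$, and let $\mathcal C_\lambda$ minimize $\mathcal F_\lambda$. By Lemma 5 and Proposition 4, $P(\mathcal C_\lambda)=T(v(\mathcal C_\lambda))$. Therefore
$$\min\mathcal F_\lambda=(1-\lambda)P(\mathcal C_\lambda)\ge0 .$$
So $P(\mathcal C)\ge\lambda T(v(\mathcal C))$ for every cluster $\mathcal C$. Letting $\lambda\to1$ gives $P(\mathcal C)\ge T(v(\mathcal C))$.

If equality holds for a cluster with three positive areas, then that cluster minimizes $\mathcal F_1$. By Lemma 5 and Proposition 4, it is a standard triple bubble up to null sets. ∎
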